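\documentclass[11pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Cr}{C^*_r}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\eps}{\varepsilon}
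\setlist{nosep,leftmargin=2.4em}

\title{Lacunary hyperbolic counterexamples to the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alekseev and Finn-Sell proved that the Baum--Connes assembly map is injective for every lacunary hyperbolic group, and surjective if the group also has rapid decay and fast-growing injectivity radii. We settle the question of surjectivity for the whole class, in the negative. For every prescribed growth rate of the injectivity radii we construct a lacunary hyperbolic group whose assembly map, with trivial coefficients, has cokernel of infinite rank in both degrees. Thus no growth condition on the radii can replace rapid decay. Moreover, every non-elementary hyperbolic group has a lacunary hyperbolic quotient which violates the conjecture. The obstruction is a projection whose trace is a Liouville number. We show that an irrational trace requires torsion, and that it must be a Liouville number when the radii grow fast enough.
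\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A finitely generated group is \emph{lacunary hyperbolic} if it is a direct limit of marked $\delta_m$-hyperbolic groups $G_m$ whose maps to the limit are isometric on balls of radius $R_m$, where $R_m\to\infty$ and $\delta_m=o(R_m)$. The class was introduced by Ol'shanski\u{\i}--Osin--Sapir \cite{OOS09}. Each approximant satisfies the Baum--Connes conjecture \cite{MY02,Laf12}, and agrees with the limit far beyond its own hyperbolicity scale. It is therefore natural to ask whether every lacunary hyperbolic group satisfies the conjecture. We show that the answer is no, however quickly the radii grow.

With coefficients, the conjecture is known to fail for groups containing expanders \cite{HLS02,Osa20}. Our subject is the ordinary assembly map $\mu_G$, with trivial coefficients. Alekseev--Finn-Sell proved that it is injective for every lacunary hyperbolic group \cite[\S5.3]{AFS26}. Their main theorem \cite[\S5.7]{AFS26} says that it is an isomorphism under two further hypotheses. The first is rapid decay. The second is the fast-growing injectivity radii condition
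\begin{equation}\tag{FIR}\label{eq:fir}
 R_m\ge mF(\delta_m,m)\qquad\text{for infinitely many }m,
\end{equation}
where $F$ is a function determined by the size of the marking.

Counterexamples with trivial coefficients were found by OpenAI \cite{OAI26}, who constructed a projection of irrational trace in a reduced group $C^*$-algebra. Yu \cite{Yu26} refined the construction to prescribe the trace. Their groups are semidirect products of an abelian group of lamps with a graphical small cancellation group containing expanders. Commutativity of the lamps is the basis of their spectral estimate, and it is incompatible with lacunarity. Indeed, the lamps within distance $R$ generate a finite group of order at least exponential in $R$, while finite subgroups of a $\delta$-hyperbolic group have order $e^{O(\delta)}$.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
There is a finite marking with the following property. For every function $\Phi\colon\N\times\N\to\N$ there is a lacunary hyperbolic group $G=\varinjlim G_m$ with this marking, and with $R_m\ge\Phi(\delta_m,m)$ for all $m$, such that:
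\begin{enumerate}[label=(\roman*)]
\item $\Cr G$ contains projections $q_1,q_2,\dots$ such that every nontrivial integer combination of their traces is a Liouville number;
\item the cokernel of $\mu_G$ has infinite rank in both degrees.
\end{enumerate}
\end{introtheorem}

Taking $\Phi(\delta,m)=mF(\delta,m)$ shows that rapid decay cannot be deleted from the theorem of Alekseev--Finn-Sell. This remains so if \eqref{eq:fir} is replaced by any stronger growth condition. The groups $K_*(\Cr G)$ are countable, so the rank in (ii) is as large as possible.

Our strategy is to keep the operator of \cite{OAI26}, in the form presented in \cite{Yu26}, and to give up commutativity of the lamps. This operator is an adjacency operator in which the lamp at a vertex selects the edges that may be used. There are three steps.

First, we let nearby lamps generate finite groups whose new relations are postponed to arbitrarily large scales. This idea comes from the amenable example in \cite{OOS09}. We also need these groups to have no short cycles of cosets. We obtain this from the amalgamation chains of Otto \cite{Ott12}; related finite groups appear in \cite{JS06}. The Ribes--Zalesski\u{\i} theorem \cite{RZ93} then provides the gaps between scales.

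Second, we use covers of labelled expanders as relator graphs. Their overlaps contain cycles, so graphical small cancellation theory does not apply. The absence of short coset cycles nevertheless allows an argument with minimal diagrams, modelled on those of Gruber \cite{Gru15} and Wise \cite{Wis21}.

Third, we prove a spectral gap. In \cite{OAI26,Yu26} it comes from linear codes in the abelian lamp group. Here it comes from twisting the covers by Kassabov's expanding generators of alternating groups \cite{Kas07}, placed so that they commute with all nearby lamps.

Irrational traces persist in overgroups, which gives many further examples.

\begin{introtheorem}[Theorem~\ref{thm:quotients}]
Every non-elementary hyperbolic group has a lacunary hyperbolic quotient whose assembly map has cokernel of infinite rank in degree zero. In particular there are two-generated examples, and examples with property \textup{(T)}.
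\end{introtheorem}

Our last result explains the form of the obstruction in Theorem~\ref{thm:intro-main}.

\begin{introtheorem}[Theorem~\ref{thm:traces}]
Let $G$ be lacunary hyperbolic and let $p$ be a projection in a matrix algebra over $\Cr G$. If $G$ is torsion-free, the trace of $p$ is an integer. If the injectivity radii grow sufficiently fast, it is rational or a Liouville number.
\end{introtheorem}

We do not decide whether every \emph{torsion-free} lacunary hyperbolic group satisfies the Baum--Connes conjecture.

\subsection*{Appendix}
Appendix~\ref{app:expansion} proves the expansion estimate for the twisted covers.

\subsection*{Conventions}
Hyperbolicity constants are positive integers in the four-point convention. A number $R$ is an \emph{isometry radius} of a marked quotient if the quotient is isometric on balls of radius $R$. This holds if all nontrivial elements of the kernel are longer than $4R$. We realise $\Cr G$ by the right regular representation $(\rho(g)\xi)(x)=\xi(xg)$, with trace $\tau(a)=\langle a\delta_1,\delta_1\rangle$. L\"uck's theorem \cite[Theorem~0.3]{Luc02} says that $\tau$ maps the image of $\mu_G$ into the subring of $\mathbb Q$ generated by the inverses of the orders of the finite subgroups of $G$. A labelling of a graph is \emph{reduced} if the oriented edges leaving a vertex have distinct labels. We write $|\Theta|$ for the number of vertices of a graph $\Theta$.

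\section{Locally finite lamp groups}\label{sec:lamps}
Let $S$ be a finite alphabet, put $S^\pm=S\cup S^{-1}$ and $A=\{a_s:s\in S^\pm\}$, and let $\F$ be the free group on $S\sqcup A$. Let $\mathcal T$ be the Cayley tree of the free group $F(S)$; its vertices are called \emph{sites}. The kernel $\W$ of $\F\to F(S)$ is freely generated by the \emph{lamps} $a^{(x)}=xax^{-1}$, where $a\in A$ and $x$ is a site. Lengths $|h|$ are measured in $\F$.

For a finite set $U$ of sites, let $\W_U$ be generated by the lamps at these sites, and let $r_U\colon\W\to\W_U$ kill all other lamps. For $J\le\W$ write $J_U=J\cap\W_U$.

\subsection{Lifting relations with few syllables}
\begin{definition}\label{def:acyclic}
A \emph{lamp kernel} is a subgroup $J\le\W$, normal in $\F$, such that every $J_U$ has finite index in $\W_U$. A lamp kernel $N$ is \emph{acyclic} if:
\begin{enumerate}[label=(\roman*)]
\item $r_U(N)\subseteq N$ for every $U$;
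\item whenever $n\le6$, $h_j\in\W_{U_j}$ and $h_1\cdots h_n\in N$, there are $h_j'\in h_jN_{U_j}$ with $h_1'\cdots h_n'=1$.
\end{enumerate}
We then write $P_U=\W_U/N_U\le\W/N$.
\end{definition}

Applying the retractions in (i) gives $P_U\cap P_V=P_{U\cap V}$. The next proof is Otto's construction \cite{Ott12}, adapted to infinitely many sites.

\begin{proposition}\label{prop:acyclic}
To every lamp kernel $J$ one can assign an acyclic lamp kernel $N(J)\le J$, with $N(J)_{\{x\}}=J_{\{x\}}$ for every site $x$, so that the following holds. If a lamp kernel $J'\le J$ contains $N(J)_U$ whenever $\diam U\le D$, then $N(J')_U=N(J)_U$ for all such $U$.
\end{proposition}

\begin{proof}
We define normal subgroups $N_U\le\W_U$ of finite index by induction on $|U|$, so that
\begin{equation}\label{eq:compatible}
 N_V\le N_U\quad\text{and}\quad r_V(N_U)\subseteq N_V\qquad(V\subseteq U).
\end{equation}
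These conditions give $N_U\cap\W_V=N_V$. They also give $P_V\cap P_{V'}=P_{V\cap V'}$ inside $P_U=\W_U/N_U$.

Suppose this has been done for the proper subsets of $U$. A \emph{chain over $U$} is a right $\W_U$-set $\Xi=\Xi_1\cup\dots\cup\Xi_n$, with $n\le6$, together with sets $U_1,\dots,U_n\subsetneq U$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Xi_j$ is a $\W_{U_j}$-orbit with stabiliser $N_{U_j}$;
\item $\Xi_j\cap\Xi_{j+1}$ is a single $\W_{U_j\cap U_{j+1}}$-orbit, and $\Xi_j\cap\Xi_k=\varnothing$ for $|j-k|\ge2$;
\item the lamps at $x$ fix every point which lies in no $\Xi_j$ with $x\in U_j$.
\end{enumerate}
Let $N_U$ consist of the elements of $J_U$ which act trivially on all chains over $U$. These chains have bounded cardinality, so $N_U$ has finite index.

Let $V\subsetneq U$. The action on $P_V$ through $r_V$ is a chain with $n=1$, so $r_V(N_U)\subseteq N_V$. To prove $N_V\le N_U$, take a chain over $U$ and call the $\W_{U_j\cap V}$-orbits in $\Xi_j$ its \emph{cells of index $j$}. By the intersection formula in $P_{U_j}$, such a cell meets $\Xi_{j\pm1}$ in at most one $\W_{U_j\cap U_{j\pm1}\cap V}$-orbit. Hence it meets at most one cell of each adjacent index. By (c), every $\W_V$-orbit is therefore a union of cells, one for each index in an interval. If $U_j\cap V=V$ for one of these indices, the orbit is a copy of $P_V$. Otherwise it is a chain over $V$. In both cases $N_V$ acts trivially, which proves \eqref{eq:compatible}.

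The construction commutes with translations, so $N=\bigcup_UN_U$ is a lamp kernel satisfying (i). We prove (ii) by induction on $n$. Put $U_0=U_{n+1}=\varnothing$, and let $\bar h_j\in P_{U_j}$ be the image of $h_j$.

Suppose that $h_j\equiv bb'\pmod N$ for some $j$, with $b\in\W_{U_{j-1}\cap U_j}$ and $b'\in\W_{U_j\cap U_{j+1}}$. Delete $h_j$, and replace its neighbours by $h_{j-1}b$ and $b'h_{j+1}$. By induction this shorter relation has lifts $g_k$ with product $1$. Now take $h'_{j-1}=g_{j-1}b^{-1}$, $h'_j=bb'$, $h'_{j+1}=b'^{-1}g_{j+1}$, and $h'_k=g_k$ otherwise.

Suppose that there is no such $j$. Take copies $\Xi_j$ of $P_{U_j}$, and identify $\bar h_jp\in\Xi_j$ with $p\in\Xi_{j+1}$ for $p\in P_{U_j\cap U_{j+1}}$. By assumption, the cosets $P_{U_{j-1}\cap U_j}$ and $\bar h_jP_{U_j\cap U_{j+1}}$ are disjoint in $\Xi_j$. Right multiplication, extended by (c), therefore makes the result a chain over any $U$ properly containing all the $U_j$. The element $h_1\cdots h_n$ moves $1\in\Xi_1$ to $\bar h_n\in\Xi_n$, and these points are distinct by the disjointness for $j=1$. This contradicts $h_1\cdots h_n\in N_U$, and (ii) follows.

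A chain over a single site is a point, so $N_{\{x\}}=J_{\{x\}}$. For the last assertion, let $\diam U\le D$. By induction on $|U|$, the chains over $U$ are the same for $J$ and $J'$. Hence $N(J')_U=N(J)_U\cap J'=N(J)_U$.
\end{proof}

\subsection{Separation of scales}
For an acyclic lamp kernel $N$, let $N[D]$ be the normal closure in $\W$ of the groups $N_V$ with $\diam V\le D$. It is normal in $\F$ and is preserved by the retractions. Applying $r_U$ shows that
\begin{equation}\label{eq:truncation}
 N[D]_U=\langle\!\langle N_V: V\subseteq U,\ \diam V\le D\rangle\!\rangle_{\W_U}.
\end{equation}

\begin{lemma}\label{lem:separation}
Fix $N$ and $D$. For every $k$ there are an integer $\theta(k)\ge0$ and a lamp kernel $I(k)\ge N[D]$ with the following property. Let $N'$ be an acyclic lamp kernel with $N[D]\le N'\le I(k)$. Suppose that $h\in\W$, $|h|\le k$, and $h\equiv h_1h_2h_3\pmod{N'}$ with $h_j\in\W_{Z_j}$. Then there are $h_j'\in h_jN'_{Z_j}$ whose product $h'$ satisfies
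\[
 |h'|\le\theta(k),\qquad h'\equiv h\pmod{N[D]}.
\]
\end{lemma}

\begin{proof}
We first show that $H_U=\W_U/N[D]_U$ is virtually free for every finite $U$. Let $u\in U$ be farthest from $1$, and let $C$ consist of the sites of $U$ within distance $D$ of $u$. The four-point condition in $\mathcal T$ gives $\diam C\le D$. By \eqref{eq:truncation},
\[
 H_U=H_{U\setminus\{u\}}*_{P_{C\setminus\{u\}}}P_C.
\]
The amalgamated group embeds in both factors, because they map to $\W/N$. By induction $H_U$ is the fundamental group of a finite graph of finite groups, as required.

In a free group, any finite product of finitely generated subgroups is closed in the profinite topology \cite{RZ93}. The same holds in $H_U$, where such a product is a finite union of translates of such products in a normal free subgroup of finite index.

Now let $U$ be the ball of radius $k$ about $1$. Consider the finitely many pairs consisting of an element $h\in\W$ with $|h|\le k$ and a triple $V_1,V_2,V_3\subseteq U$. Whenever possible, choose a factorisation
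\begin{equation}\label{eq:chosen}
 h\equiv g_1g_2g_3\pmod{N[D]},\qquad g_j\in\W_{V_j}.
\end{equation}
Let $\theta(k)$ bound the lengths of the chosen products. By closedness there is a finite quotient $\psi$ of $H_U$ in which none of the remaining pairs admits a factorisation. Let $I(k)$ be the intersection of the $F(S)$-conjugates of $\ker(\psi r_U)$. Only finitely many translates of $U$ meet a given finite set, so $I(k)$ is a lamp kernel, and it contains $N[D]$.

Let $N'$, $h$ and $h_j$ be as in the statement. From now on, congruences are modulo $N'$. Applying $\psi r_U$ shows that \eqref{eq:chosen} was chosen for $V_j=Z_j\cap U$. Apply acyclicity to the relation $(g_1^{-1}h_1)\,h_2\,(h_3g_3^{-1})\,g_2^{-1}\equiv1$. We obtain $y_j\in\W_{Z_j}$ with
\[
 y_1\equiv g_1^{-1}h_1,\qquad y_2\equiv h_2,\qquad y_3\equiv h_3g_3^{-1},\qquad y_1y_2y_3\in\W_{Z_2}.
\]
If $y_1\in\W_{Z_2}$, then also $y_3\in\W_{Z_2}$. In this case take $h_1'=g_1y_1$, $h_2'=y_1^{-1}g_2y_3^{-1}$ and $h_3'=y_3g_3$.

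Otherwise write $y_1=y_1'b$ and $y_3=b'y_3'$ as reduced words in the lamps, with $b,b'\in\W_{Z_2}$ as long as possible. Then $y_1'\ne1$. If $by_2b'\ne1$, there is no cancellation between the three factors of $y_1'(by_2b')y_3'$, and this product is not in $\W_{Z_2}$. Hence $y_2=b^{-1}b'^{-1}$, and $h\equiv(h_1b^{-1})(b'^{-1}h_3)$. As before, a factorisation $\hat g_1\hat g_3$ was chosen for the triple $(V_1,\varnothing,V_3)$. The element $\hat g_1^{-1}h_1b^{-1}\equiv\hat g_3h_3^{-1}b'$ is congruent to some $z\in\W_{Z_1\cap Z_3}$, by the intersection formula. Take $h_1'=\hat g_1zb$, $h_2'=y_2$ and $h_3'=b'z^{-1}\hat g_3$.

In both cases $h_j'\equiv h_j$, and $h'$ is one of the chosen products for $h$.
\end{proof}

\section{Relator graphs}\label{sec:relators}
\subsection{Labelled expanders}
By Kassabov's theorem \cite[Theorem~2]{Kas07}, there are absolute constants $L$ and $\eps_0>0$ with the following property. Every finite alternating group has a generating set of size at most $L$ such that, in every unitary representation, each vector is moved by some generator by at least $\eps_0$ times its distance from the invariant vectors. Put
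\[
 \kappa=\tfrac13\bigl(4+6912L/\eps_0^2\bigr)^{-1}.
\]
Fix $d$ such that $d+1$ is a prime congruent to $1$ modulo $4$, and
\begin{equation}\label{eq:degree}
 d\ge\max\{100,8L\},\qquad 2\sqrt d+4\le\kappa d/2.
\end{equation}

Lubotzky--Phillips--Sarnak \cite{LPS88} construct connected bipartite $(d+2)$-regular graphs with second largest eigenvalue at most $2\sqrt{d+1}$, with girth tending to infinity, and with bounded ratio of diameter to girth. By Osajda's theorem \cite[Theorem~2.7]{Osa20}, an infinite subfamily has a reduced labelling by a finite alphabet $S_0$ with the following property. Let $\Theta$ be a member of the subfamily, of girth $\sigma$, and put $\ell=\lceil\sigma/1000\rceil$.
\begin{enumerate}[label=(SC),ref=SC,leftmargin=3.4em]
\item\label{sc} The label of a reduced path of length $\ell$ in $\Theta$ is read along no other path in any graph of the subfamily.
\end{enumerate}
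We keep only graphs with $\sigma\ge1000$, so that $\sigma\ge500\ell$.

By Petersen's theorem, $\Theta$ is an edge-disjoint union of $d/2+1$ spanning $2$-regular subgraphs, whose cycles we orient. Call the edges of the first subgraph \emph{vertical} and all others \emph{horizontal}. Call the edges of the next $\lfloor d/8\rfloor$ subgraphs \emph{twisted}. Put
\[
 S=S_0\sqcup S_1\sqcup S_2,\qquad S_j=S_0^\pm\times\{j\}\quad(j=1,2).
\]
Relabel each positively oriented vertical edge with label $s$ by $(s,1)$ or $(s,2)$. In the second case the edge is \emph{marked}. Any choice of marks preserves reducedness and \eqref{sc}. For a vertex $u$, let $c(u)\subseteq S^\pm$ be the set of labels leaving $u$. The marking of all our groups will be $S\sqcup A$.

\subsection{Twisted covers}
Let $J^1$ be the kernel of $\W\to H_1(\W;\Z/2)$, and fix an acyclic lamp kernel $N\le J^1$. A finite tree $Z$ with a reduced labelling by $S$ is a subtree of $\mathcal T$, uniquely up to translation. Let $\bZ$ be the graph with vertex set $P_Z\times Z$ and edges
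\[
 (p,x)\xrightarrow{\ s\ }(p,xs)\quad(s\in S,\ xs\in Z),\qquad
 (p,x)\xrightarrow{\ a\ }(pa^{(x)},x)\quad(a\in A).
\]
A path in $\bZ$ from $(p,x)$ to $(p',x')$ which lies over a subtree $Z'$ has, as an element of $\F$, the label
\begin{equation}\label{eq:paths}
 x^{-1}hx',\qquad\text{where }h\in\W_{Z'}\text{ maps to }p^{-1}p'.
\end{equation}
Every such $h$ arises from a path over $Z'$ with these endpoints.

\begin{construction}\label{constr:cover}
Let $\Theta$ be one of the labelled expanders. Its balls $B(x,6\ell)$ are trees. Choose any integer $M\ge2\max_x|P_{B(x,6\ell)}|$, and put
\[
 \Omega=V(\Theta)\times\{1,\dots,M\},\qquad \Lambda=\Alt(\Omega)\times\{\pm1\}.
\]
Embed $P_{B(x,6\ell)}$ in the alternating group of $\{x\}\times\{1,\dots,M\}$, using two regular orbits and fixing the other points. For a vertex $u$ and $s\in S^\pm$, define $\phi_u(a_s)\in\Lambda$ as follows. Its first component is the product, over $x\in B(u,6\ell)$, of the images of the lamp $a_s^{(u)}\in P_{B(x,6\ell)}$. Its second component is $-1$ if and only if $s\in c(u)$.

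For a vertex $v$, put $\Omega_v=B(v,12\ell)\times\{1,\dots,M\}$ and $H_v=\Alt(\Omega\setminus\Omega_v)$. To the positively oriented twisted edges $e$ leaving $v$, assign elements $t_e$ of a Kassabov generating set of $H_v$. Use each generator at least $\lfloor d/(8L)\rfloor\ge d/(16L)$ times. For a positively oriented vertical edge, let $t_e$ be the generator of the second factor of $\Lambda\times\Z$. On the remaining edges let $t_e$ be the identity. Reversing $e$ inverts $t_e$.

The graph $\bY$ has vertex set $(\Lambda\times\Z)\times V(\Theta)$. Its edges are
\[
 (f,u)\xrightarrow{\ s\ }(ft_e,v),\qquad (f,u)\xrightarrow{\ a\ }(f\phi_u(a),u),
\]
where $e$ is an edge from $u$ to $v$ with label $s$, and $a\in A$. A \emph{sheet} of $\bY$ is the finite subgraph on which the $\Z$-coordinate has a given value.
\end{construction}

The labelling of $\bY$ is reduced, and $\Lambda\times\Z$ acts on the left by label-preserving automorphisms. Note that $|\Lambda|=|\Omega|!$.

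We view a function on a sheet as a map $\eta\colon V(\Theta)\to\ell^2\Lambda$. Its \emph{energy} is
\[
 \cE(\eta)=\sum_{e=(u,v)}\|\eta(u)-\rho(t_e)\eta(v)\|^2,
\]
where the sum is over the positively oriented horizontal edges. Let $\eps$ be the function given by the coordinate in $\{\pm1\}$.

\begin{proposition}\label{prop:expansion}
If $\eta$ is orthogonal to $1$ and $\eps$, then $\cE(\eta)\ge3\kappa d\|\eta\|^2$.
\end{proposition}

The proof is given in Appendix~\ref{app:expansion}. It follows that the indicator function of a component of a sheet is a combination of $1$ and $\eps$. Some lamp edges change the value of $\eps$, so every sheet is connected, and so is $\bY$.

A \emph{block} over a subtree $Z$ is a connected component of the preimage of $Z$, lamp edges included.

\begin{lemma}\label{lem:blocks}
If $Z\subseteq\Theta$ is a subtree of diameter at most $6\ell$, then every block of $\bY$ over $Z$ is isomorphic to $\bZ$, as a labelled graph over $Z$.
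\end{lemma}

\begin{proof}
Define $\phi\colon\W_Z\to\Lambda$ by $\phi(a^{(z)})=\phi_z(a)$. If $B(x,6\ell)$ meets $Z$, their union is a tree, and the $x$-component of $\phi$ is the retraction onto $P_{Z\cap B(x,6\ell)}$. For $x\in Z$ this is the quotient map onto $P_Z$. The sign component kills $N_Z$ because $N\le J^1$. Hence $\ker\phi=N_Z$.

For $v\in Z$, all permutations in the image of $\phi$ are supported in $\Omega_v$. They therefore commute with $t_e$ for every edge $e$ of $Z$. Let $t(z)$ be the product of the $t_e$ along the path in $Z$ from a fixed root to $z$. For each $f\in\Lambda\times\Z$, the map $(p,z)\mapsto(f\phi(p)t(z),z)$ is then an isomorphism from $\bZ$ onto a block, and every block arises in this way.
\end{proof}

\subsection{Overlaps}
Let $\Theta_1,\Theta_2,\dots$ be a finite or infinite sequence of distinct labelled expanders, with associated data $\sigma_i,\ell_i,\Lambda_i,\bY_i$. A finite subtree $U\subseteq\mathcal T$ is \emph{admissible} if, for every $i$, it contains no reduced path of length $\ell_i$ whose label can be read in $\Theta_i$.

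The \emph{relator graphs} are the graphs $\bY_i$, with base $\Theta_i$, and the graphs $\bU$, with admissible base $U$. A block of $\bU$ over any subtree $Z$ is clearly isomorphic to $\bZ$. A subtree of $\Theta_i$ is \emph{short} if its diameter is less than $\ell_i$. Every subtree of an admissible base counts as short. Two vertices of relator graphs are \emph{parallel} if they lie in the same $\bY_i$ over the same vertex of $\Theta_i$. In that case an automorphism takes one to the other.

\begin{lemma}\label{lem:overlap}
Let $y,y'$ be vertices of relator graphs which are not parallel. Then there are blocks through $y$ and $y'$, over short subtrees, and a label-preserving isomorphism between them taking $y$ to $y'$. Every word which can be read from both $y$ and $y'$ is read inside these blocks.
\end{lemma}

\begin{proof}
Form the fibre product of the two bases: its vertices are pairs of vertices, and its edges are pairs of edges with equal labels. Let $Z$ be the component containing the projections of $y$ and $y'$. A reduced path in $Z$ projects to two reduced paths with the same label. If one base is $\Theta_i$, such a path has length less than $\ell_i$, by \eqref{sc} or by admissibility. If one base is a tree, $Z$ immerses in that tree. In all cases $Z$ is a tree which embeds in both bases as a short subtree. The two blocks over $Z$ are copies of $\bZ$, and $P_Z$ acts transitively on each fibre of $\bZ$. This gives the isomorphism. A word read from both vertices projects to a path in $Z$.
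\end{proof}

\begin{lemma}\label{lem:straighten}
Let $\beta_1\cdots\beta_n$, with $n\le6$, be a closed path in a relator graph, where $\beta_j$ lies over a short subtree $Z_j$. Then $Z=\bigcup_jZ_j$ is a tree and the path lies in a block isomorphic to $\bZ$. Moreover, there are paths $\beta_j'$ over $Z_j$, with the same endpoints as $\beta_j$, such that the label of $\beta_1'\cdots\beta_n'$ is freely trivial.
\end{lemma}

\begin{proof}
The graph $Z$ is connected. If the base is $\Theta_i$, its intrinsic diameter is less than $6\ell_i$, so it is a tree because $\sigma_i\ge500\ell_i$. Lemma~\ref{lem:blocks} gives the first assertion. By \eqref{eq:paths}, the label of $\beta_j$ is $x_{j-1}^{-1}h_jx_j$, where $x_n=x_0$, $h_j\in\W_{Z_j}$ and $h_1\cdots h_n\in N$. Replace the $h_j$ by the elements $h_j'$ of Definition~\ref{def:acyclic}(ii).
\end{proof}

\section{Lacunary hyperbolic groups}\label{sec:lacunary}
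\subsection{Minimal diagrams}
For a family $\cR$ of relator graphs, let $G(\cR)$ be the quotient of $\F$ by the labels of all their closed paths. The \emph{area} of a word trivial in $G(\cR)$ is the least number of conjugates of such labels needed to express it. By van Kampen's lemma, a cyclically reduced word of area $k$ bounds a \emph{minimal diagram}, which has $k$ faces with cyclically reduced labels. For each face we fix a lift of its boundary to a closed path in a relator graph. A minimal diagram has no vertex of valence one.

An \emph{arc} is a maximal path of interior edges whose inner vertices have valence two. A face is \emph{interior} if it has no boundary edge. A \emph{shell} is a face whose boundary consists of one nontrivial subpath of the boundary of the diagram, called its \emph{outer path}, and at most three arcs. We use Greendlinger's lemma in the following form \cite[Chapter~V, Theorem~4.3]{LS77}. If a diagram has a face, has no vertex of valence one, and every interior face has at least seven arcs, then it has a shell.

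Consider an arc between two distinct faces of a minimal diagram. The two lifts of its initial vertex are not parallel. Otherwise an automorphism would make the lifts agree along the arc, and erasing the arc would reduce the area. By Lemma~\ref{lem:overlap}, the two lifts lie in isomorphic blocks. We may therefore \emph{reroute} the arc: we replace its label by that of any path in the block with the same endpoints, and both faces still lift to closed paths. The same applies to a subpath of an arc. A trivial path is represented by $aa^{-1}$ with $a\in A$.

\begin{lemma}\label{lem:diagrams}
Every interior face of a minimal diagram has at least seven arcs. If the boundary word $w$ is nonempty, the diagram has a shell, at most $42|w|$ arcs, and at most $13|w|$ faces.
\end{lemma}

\begin{proof}
We first observe that the boundary of a face $f$ cannot consist of six or fewer subpaths of arcs, each shared with a face other than $f$. If it did, we could reroute these paths by Lemma~\ref{lem:straighten} and make the label of $f$ freely trivial. This would reduce the area.

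Next we show that no face is \emph{self-adjacent}, meaning that it lies on both sides of an arc. Suppose that $f$ lies on both sides of $\beta$. A simple closed curve which runs in $f$ and crosses $\beta$ once encloses a subdiagram $D'$. It is joined to the rest by $\beta$ alone, and all its boundary edges lie on $f$. It has no vertex of valence less than two, so it has a face. Choose $f$ and $\beta$ so that $D'$ has as few faces as possible. Then no face of $D'$ is self-adjacent. By the first observation, the interior faces of $D'$ have at least seven arcs, so $D'$ has a shell. The endpoint of $\beta$ cuts its outer path into at most two paths shared with $f$. Its boundary thus consists of at most five paths shared with other faces, which is a contradiction.

This proves the first assertion, and Greendlinger's lemma gives a shell. Let $I$ be the number of arcs. There are at most $2I/3$ interior vertices of valence at least three, and at most $2I/7$ interior faces. There are at most $|w|$ boundary vertices and at most $|w|$ other faces. Euler's formula gives $I\le2|w|+20I/21$. Hence $I\le42|w|$, and there are at most $|w|+2I/7\le13|w|$ faces.
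\end{proof}

\begin{proposition}\label{prop:embedding}
If $\bY_i\in\cR$, every label-preserving map from $\bY_i$ to the Cayley graph of $G(\cR)$ is injective.
\end{proposition}

\begin{proof}
Otherwise some path $\gamma$ in $\bY_i$ has distinct endpoints and a label which is trivial in $G(\cR)$. Choose $\gamma$ of least area, and then of least length. The labelling is reduced, so the label of $\gamma$ is nonempty and cyclically reduced. Take a shell $f$ in a minimal diagram. The base point cuts its outer path into at most two subpaths of $\gamma$. Each has one lift coming from $f$ and one coming from $\gamma$.

If the two lifts of one subpath start at parallel vertices, replace that subpath of $\gamma$ by the rest of $\partial f$ and delete $f$. Otherwise, Lemma~\ref{lem:overlap} allows us to reroute these subpaths as well as the arcs of $f$. There are at most five paths in all, so Lemma~\ref{lem:straighten} makes the label of $f$ freely trivial. In either case we obtain a path with the same endpoints as $\gamma$ and smaller area.
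\end{proof}

\begin{proposition}\label{prop:hyperbolic}
If $\cR$ is finite up to isomorphism, then $G(\cR)$ is hyperbolic.
\end{proposition}

\begin{proof}
Each relator graph has a spanning tree whose fundamental cycles have bounded length. For $\bY_i$, take a spanning tree in each sheet and one edge between each two consecutive sheets. The labels of these cycles give a finite presentation of $G(\cR)$. The label of a closed path of length $k$ is a product of at most $k$ conjugates of its relators.

Let $\Delta$ bound the number of vertices of a block over a short subtree. In a minimal diagram for $w$, reroute every arc to have length at most $\Delta$. By Lemma~\ref{lem:diagrams}, the total perimeter of the faces is then at most $(1+84\Delta)|w|$. The finite presentation therefore satisfies a linear isoperimetric inequality.
\end{proof}

\subsection{Prescribing the injectivity radii}
Fix $\Phi\colon\N\times\N\to\N$. Fix also a map $\nu$ of the positive integers to themselves which takes every value infinitely often and satisfies $\nu(m)\le m$.

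\begin{construction}\label{constr:group}
Start with the lamp kernel $J^1$ and with $b_1=1$, $n_0=2$. Given $J^m$ and $b_m$, put $N^m=N(J^m)$ and proceed as follows.
\begin{enumerate}[label=(\alph*)]
\item Choose $\Theta_m$ with $\ell_m>b_m$ and $|\Theta_m|\ge4^m$. Mark a proportion $\omega_m\in[4^{-\nu(m)},2\cdot4^{-\nu(m)}]$ of its vertical edges. Build $\bY_m$ from $N^m$, taking $M$ so large that $n_m=|\Omega|$ satisfies $n_m\ge(n_{m-1}!)^m$.
\item Let $\cR_m$ consist of $\bY_1,\dots,\bY_m$ and the graphs $\bU$, where $U$ is admissible for $\Theta_1,\dots,\Theta_m$ and $\diam U\le\sigma_m$. Let $\delta_m$ be a hyperbolicity constant of $G_m=G(\cR_m)$, and put $R_m=\max\{\Phi(\delta_m,m),m\delta_m\}$. Let $\Delta_m$ bound the sizes of the blocks over short subtrees in $\cR_m$.
\item Apply Lemma~\ref{lem:separation} to $N^m$ with $D=\sigma_m$. Put $k_0=4R_m$ and $k_{j+1}=2k_j+3\Delta_m+\theta(2k_j)$. Set
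\[
 J^{m+1}=J^m\cap\bigcap_{j\le52R_m}I(2k_j),\qquad b_{m+1}=\max\{\sigma_m,k_{52R_m}\}.
\]
\end{enumerate}
\end{construction}

By Proposition~\ref{prop:acyclic}, $N^{m+1}_U=N^m_U$ whenever $\diam U\le\sigma_m$. The graphs in $\cR_m$ use only such sets $U$. Since $\ell_{m+1}>\sigma_m$, the trees used in $\cR_m$ remain admissible. Thus the graphs in $\cR_m$ remain relator graphs at every later stage. In particular Proposition~\ref{prop:hyperbolic} applies in step (b), and $\cR_m\subseteq\cR_{m+1}$.

For each $U$ the groups $N^m_U$ are eventually constant. Their eventual values define a lamp kernel $N$. It is acyclic, because each instance of Definition~\ref{def:acyclic} involves finitely many sites. It satisfies
\begin{equation}\label{eq:sandwich}
 N^m[\sigma_m]=N[\sigma_m]\le N\le J^{m+1}\qquad(m\ge1).
\end{equation}
Put $\cR=\bigcup_m\cR_m$ and $G=G(\cR)=\varinjlim G_m$.

\begin{proposition}\label{prop:radii}
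The number $R_m$ is an isometry radius of $G_m\to G$. In particular $G$ is lacunary hyperbolic.
\end{proposition}

\begin{proof}
Areas are taken over $\cR$, and the numbers $k_j$ are those of stage $m$. Let $w$ be a nonempty cyclically reduced word which is trivial in $G$, with $|w|\le k_j$ and $j<52R_m$. We claim that $w$ is conjugate in $G_m$ to a cyclically reduced word of smaller area and of length at most $k_{j+1}$.

Take a shell in a minimal diagram. Let $\alpha$ be its outer path and $\beta_1\beta_2\beta_3$ the rest of its boundary, oriented to have the same initial and terminal vertices as $\alpha$. Some of the $\beta$'s may be absent. If the shell lifts to a graph of $\cR_m$, reroute its arcs to have length at most $\Delta_m$, and delete the shell together with $\alpha$. This proves the claim in that case.

Otherwise the base is an admissible tree, or a graph $\Theta_i$ with $i>m$. In the latter case $k_j<\ell_i$, so in both cases $\alpha$ lies over a short subtree. By Lemma~\ref{lem:straighten}, the boundary of the shell lifts to a block $\bZ$. Place $Z$ in $\mathcal T$ so that $\alpha$ starts over $1$. By \eqref{eq:paths}, the labels of $\alpha$ and $\beta_1\beta_2\beta_3$ are $hx$ and $h_1h_2h_3x$, where
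\[
 |x|\le k_j,\qquad |h|\le2k_j,\qquad h\equiv h_1h_2h_3\pmod N.
\]
Here $h_t\in\W_{Z_t}$ and $Z_t$ is the overlap tree of $\beta_t$; we take $Z_t=\varnothing$ for an absent arc. By \eqref{eq:sandwich}, Lemma~\ref{lem:separation} applies with $N'=N$. It allows us to reroute the arcs so that their total label is $h'x$, with $|h'|\le\theta(2k_j)$ and $h'h^{-1}\in N[\sigma_m]_Z$.

Every subtree of $Z$ of diameter at most $\sigma_m$ is admissible. When the base is $\Theta_i$, this follows from \eqref{sc} for the indices up to $m$, and from $\sigma_m<\ell_{m+1}$ for the later ones. By \eqref{eq:truncation}, $h'h^{-1}$ is therefore trivial in $G_m$. Deleting the shell and $\alpha$, and cyclically reducing the new boundary word, proves the claim.

A word of length at most $k_0=4R_m$ which is trivial in $G$ has area at most $52R_m$, by Lemma~\ref{lem:diagrams}. Applying the claim at most $52R_m$ times shows that it is trivial in $G_m$. Finally, $R_m\ge m\delta_m$ gives lacunarity.
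\end{proof}

\section{The assembly map}\label{sec:assembly}
We keep the group $G$ of Construction~\ref{constr:group}. Let $\Gamma$ be the quotient of $F(S)$ by the labels of the closed paths in the graphs $\Theta_i$. Killing $A$ defines a homomorphism $\pi\colon G\to\Gamma$.

\subsection{Clusters in the base group}
A \emph{copy} $Y$ of $\Theta_i$ is a label-preserving map from $\Theta_i$ to the Cayley graph of $\Gamma$. We write $\sigma_Y=\sigma_i$ and $\ell_Y=\ell_i$. By \eqref{sc}, $\Gamma$ is a graphical small cancellation group, and we use three standard facts.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item Copies are embeddings \cite[Lemma~2.4]{ACGH19}. We identify them with their images.
\item Distinct copies $Y,Y'$ share no reduced path of length $\min\{\ell_Y,\ell_{Y'}\}$. In particular $Y\cap Y'$ is a forest. This is immediate from (G1) and \eqref{sc}.
\item If two geodesics have the same endpoints and different last edges, then some copy $Y$ contains a terminal segment of length at least $\sigma_Y/3$ of each.
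\end{enumerate}
For (G3), start both geodesics at their last common vertex before the end. By Strebel's classification \cite[Proposition~3.5 and Theorem~3.13]{ACGH19}, this bigon is filled by one face or by a ladder of faces, each bounded by a cycle in a copy. The last face has perimeter $p\ge\sigma_Y$ and at most one interior arc, which is shorter than $\ell_Y$. Each of its two geodesic sides has length at most $p/2$, so each has length at least $p/2-\ell_Y\ge\sigma_Y/3$.

The \emph{cluster} $C_Y$ is the set of vertices $v$ such that some geodesic from $1$ to $v$ has a terminal segment of length $2\ell_Y$ in $Y$. A \emph{cluster edge} of $Y$ is an edge of $Y$ with both ends in $C_Y$. The Cayley graph of $\Gamma$ is bipartite, so one end of each edge is closer to $1$. We say that the edge \emph{descends} from its other end.

\begin{lemma}\label{lem:clusters}
The clusters are pairwise disjoint. At most one non-cluster edge descends from each vertex. Moreover $|Y\setminus C_Y|\le4|Y|/d$ for every copy $Y$.
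\end{lemma}

\begin{proof}
Let $v\in C_Y\cap C_{Y'}$, with witnessing geodesics $\gamma$ and $\gamma'$. If they share a terminal segment of length $\min\{\ell_Y,\ell_{Y'}\}$, then $Y=Y'$ by (G2). Otherwise remove their common terminal segment and apply (G3). The resulting copy $Y''$ shares with $Y$ a path of length $\min\{\ell_Y,\ell_{Y''}\}$. Hence $Y''=Y$, and likewise $Y''=Y'$.

If two edges descend from $v$, extend them to geodesics from $1$ and apply (G3). Since $\sigma_Y/3\ge2\ell_Y+1$, both are cluster edges of the resulting copy. This proves the second assertion. In particular the non-cluster edges form a forest.

At least $d|Y\setminus C_Y|/2$ edges of $Y$ have an end outside $C_Y$. Those which are non-cluster edges form a forest. The others are cluster edges of copies $Y'\ne Y$. They also form a forest, by (G2) and the disjointness of the clusters. Hence there are at most $2|Y|$ such edges in all.
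\end{proof}

\subsection{The spectral gap}
A single site is an admissible tree, and $N_{\{1\}}=J^1_{\{1\}}$. The elements $a_s$ therefore commute in $G$ and have square $1$. For $c\subseteq S^\pm$ and $s\in S^\pm$ define projections
\[
 e_c=\prod_{t\in c}\frac{1-\rho(a_t)}2\prod_{t\notin c}\frac{1+\rho(a_t)}2,\qquad
 E_s=\sum_{c\ni s,\ |c\cap S_0^\pm|=d}e_c.
\]
Then $\sum_{s\in S_0^\pm}E_s\le d$. Following \cite{OAI26,Yu26}, put
\[
 T_s=E_s\rho(s)E_{s^{-1}},\qquad T=\sum_{s\in S_0^\pm}T_s.
\]
This is a self-adjoint element of the group ring.

A \emph{copy} of $\bY_i$ is a label-preserving map to the Cayley graph of $G$, taken up to precomposition with $\Lambda_i\times\Z$. We fix a representative of each copy; it is injective by Proposition~\ref{prop:embedding}. For $g\in G$ and $u\in\Theta_i$, exactly one copy sends a vertex over $u$ to $g$.

Let $X$ be a sheet of a copy of $\bY_i$. Let $\zeta_{X,u}\in\ell^2G$ be equal to $\eps/|\Lambda_i|^{1/2}$ on the fibre of $X$ over $u$, and zero elsewhere. Put
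\[
 \xi_X=|\Theta_i|^{-1/2}\sum_u\zeta_{X,u}.
\]
By Construction~\ref{constr:cover}, $\zeta_{X,u}$ lies in the range of $e_{c(u)}$. If an edge with label $s$ goes from $u$ to $v$, then
\begin{equation}\label{eq:move}
 T_s\zeta_{X,v}=\rho(s)\zeta_{X,v}=\zeta_{X',u}.
\end{equation}
Here $X'=X$ for a horizontal edge. For a vertical edge, $X'$ is the preceding or the following sheet, according as the edge is positively or negatively oriented. If no edge with label $s$ ends at $v$, then $T_s\zeta_{X,v}=0$. Hence $T\xi_X=d\xi_X$.

\begin{lemma}\label{lem:orthonormal}
The vectors $\zeta_{X,u}$, over all sheets $X$ and vertices $u$, are orthonormal.
\end{lemma}

\begin{proof}
Distinct sheets have disjoint fibres over the same vertex of the same $\Theta_i$. It remains to compare $\zeta_{X,u}$ and $\zeta_{X',u'}$ for distinct vertices $u,u'$ of $\bigsqcup_i\Theta_i$. By \eqref{sc}, there is a longest reduced word $x$ which can be read from both $u$ and $u'$. Let it lead to $v$ and $v'$. Then $c(v)\ne c(v')$, since otherwise $x$ could be extended. Choose $s$ in exactly one of these sets. By \eqref{eq:move}, the two vectors are eigenvectors of the unitary $\rho(xa_sx^{-1})$, one with eigenvalue $1$ and the other with eigenvalue $-1$.
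\end{proof}

Let $p_i$ be the projection onto the closed span of the $\xi_X$ belonging to copies of $\bY_i$, and let $p=\sum_ip_i$. For each $u\in\Theta_i$, exactly one sheet has the identity in its fibre over $u$. Therefore
\begin{equation}\label{eq:trace}
 \tau(p_i)=|\Theta_i|\cdot\frac1{|\Theta_i|\,|\Lambda_i|}=\frac1{n_i!}.
\end{equation}

\begin{theorem}\label{thm:gap}
We have $Tp=dp$, and $T\le(1-\kappa/2)d$ on the range of $1-p$. Consequently $p\in\Cr G$.
\end{theorem}

\begin{proof}
The first identity was proved above. For $\xi\in\ell^2G$ and $b\in\Gamma$, let $\xi_b$ be the restriction of $\xi$ to $\pi^{-1}(b)$. For an edge $e$ from $b$ to $bs$ with $s\in S_0^\pm$, put
\[
 Q_e(\xi)=2\operatorname{Re}\langle\rho(s)E_{s^{-1}}\xi_{bs},E_s\xi_b\rangle.
\]
This does not depend on the orientation of $e$. The number $\langle T\xi,\xi\rangle$ is the absolutely convergent sum of the $Q_e(\xi)$ over the unoriented edges with labels in $S_0^\pm$.

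We first treat the non-cluster edges. If $e$ descends from $b$ to $bs$, then
\[
 Q_e(\xi)\le\sqrt d\,\|\xi_b\|^2+d^{-1/2}\|E_{s^{-1}}\xi_{bs}\|^2.
\]
By Lemma~\ref{lem:clusters} and the bound on $\sum E_s$, these edges contribute at most $2\sqrt d\,\|\xi\|^2$.

We next consider one copy $Y$. Each sheet $X$ projects to a unique copy in $\Gamma$, and the sheets above $Y$ partition $\pi^{-1}(Y)$. The form $\sum_eQ_e$, summed over the horizontal edges of $Y$, is the direct sum over these sheets of the forms of self-adjoint operators $T_X$ on $\ell^2X$. For $\eta\in\ell^2X$,
\begin{align*}
 d\|\eta\|^2-\langle T_X\eta,\eta\rangle
 =\sum_{e=(b,bs)}\Bigl(&\|(1-E_s)\eta_b\|^2+\|E_s\eta_b-\rho(s)E_{s^{-1}}\eta_{bs}\|^2\\
 &+\|(1-E_{s^{-1}})\eta_{bs}\|^2\Bigr)\ge\tfrac13\cE(\eta).
\end{align*}
The operator $T_X$ multiplies $\xi_X$ by $d$. It kills the constant function, which lies in the range of $e_\varnothing$. On the orthogonal complement of these two vectors, Proposition~\ref{prop:expansion} gives $T_X\le(1-\kappa)d$. Thus
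\begin{equation}\label{eq:local}
 \langle T_X\eta,\eta\rangle\le(1-\kappa)d\|\eta\|^2+\kappa d\,|\langle\eta,\xi_X\rangle|^2.
\end{equation}

Now suppose that $p\xi=0$, and let $\eta_Y$ be the restriction of $\xi$ to $\pi^{-1}(C_Y)$. For a sheet $X$ above $Y$ we have $\langle\xi,\xi_X\rangle=0$, and hence
\[
 \langle\eta_Y,\xi_X\rangle=-|Y|^{-1/2}\sum_{u\in Y\setminus C_Y}\langle\xi,\zeta_{X,u}\rangle.
\]
Cauchy--Schwarz and Lemma~\ref{lem:clusters} give $|\langle\eta_Y,\xi_X\rangle|^2\le\frac4d\sum_u|\langle\xi,\zeta_{X,u}\rangle|^2$. By Lemma~\ref{lem:orthonormal}, the sum of these quantities over all sheets is at most $\frac4d\|\xi\|^2$.

The cluster edges of $Y$ contribute $\sum_{e\subseteq Y}Q_e(\eta_Y)$ to $\langle T\xi,\xi\rangle$. The clusters are disjoint, so $\sum_Y\|\eta_Y\|^2\le\|\xi\|^2$. Summing \eqref{eq:local} and using \eqref{eq:degree}, we obtain
\[
 \langle T\xi,\xi\rangle\le\bigl((1-\kappa)d+4\kappa+2\sqrt d\bigr)\|\xi\|^2\le(1-\kappa/2)d\|\xi\|^2.
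\]
So $d$ is isolated in the spectrum of $T$, and $p$ is a continuous function of $T$.
\end{proof}

\subsection{The main assembly theorem}
\begin{theorem}\label{thm:main}
The group $G$ of Construction~\ref{constr:group} is lacunary hyperbolic, with $R_m\ge\Phi(\delta_m,m)$ for every $m$. There are projections $q_k\in\Cr G$, $k\ge1$, such that every nontrivial integer combination of their traces is a Liouville number. The cokernel of $\mu_G$ has infinite rank in both degrees.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:radii}.

We begin with degree zero. The element $E=\sum_{s\in S_2}E_s$ fixes $\zeta_{X,u}$ if the positively oriented vertical edge leaving $u$ is marked, and kills it otherwise. By Lemma~\ref{lem:orthonormal}, $pEp=\sum_i\omega_ip_i$. Each interval $[4^{-k},2\cdot4^{-k}]$ is at positive distance from $0$ and from the union of the others. Continuous functional calculus and \eqref{eq:trace} give
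\[
 q_k=\sum_{\nu(i)=k}p_i\in\Cr G,\qquad \tau(q_k)=\sum_{\nu(i)=k}\frac1{n_i!}.
\]
A nontrivial integer combination of these traces has the form $x=\sum_jc_j/n_j!$, where the integers $c_j$ are bounded and infinitely many are nonzero. Recall that $n_{i+1}\ge(n_i!)^{i+1}$. For large $i$, the first nonzero term of $\sum_{j>i}c_j/n_j!$ dominates the rest, and
\[
 0<\Bigl|x-\sum_{j\le i}\frac{c_j}{n_j!}\Bigr|<(n_i!)^{-i}.
\]
Thus $x$ is a Liouville number, and in particular irrational. By L\"uck's theorem, the classes $[q_k]$ are linearly independent modulo the image of $\mu_G$.

We turn to degree one. Let $\varphi\colon\F\to\Z$ be $1$ on $S_1\cup S_2$ and $0$ on the other generators. It vanishes on the closed paths of every relator graph, so it descends to $G$. The embedding $g\mapsto(g,\varphi(g))$ induces
\[
 \hat\varphi\colon\Cr G\to\Cr(G\times\Z)=\Cr G\otimes C(S^1).
\]
Let $z$ be the standard unitary of $C(S^1)$. Exterior products with $[1]$ and $[z]$ give
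\[
 K_1(\Cr(G\times\Z))\cong K_1(\Cr G)\oplus K_0(\Cr G).
\]
The domain of $\mu_{G\times\Z}$ splits in the same way, since $\underline EG\times\mathbb R$ is a classifying space for proper actions. Assembly respects the two splittings, because it commutes with exterior products. It is also natural for injective homomorphisms. Hence the second component of $\hat\varphi_*$ is a homomorphism $\partial\colon K_1(\Cr G)\to K_0(\Cr G)$ which maps the image of $\mu_G$ into the image of $\mu_G$.

Put $T^+=\sum_{s\in S_1\cup S_2}T_s$. By \eqref{eq:move}, $T^+$ sends each $\xi_X$ to the vector of the preceding sheet. It therefore permutes an orthonormal basis of the range of $q_k$, and $u_k=T^+q_k+1-q_k$ is a unitary in $\Cr G$. The map $\hat\varphi$ sends $T$, $E$ and $T^+$ to $T\otimes1$, $E\otimes1$ and $T^+\otimes z$. Consequently $\hat\varphi(q_k)=q_k\otimes1$, and
\[
 \hat\varphi(u_k)=(u_k\otimes1)\bigl(q_k\otimes z+(1-q_k)\otimes1\bigr).
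\]
So $\partial[u_k]=[q_k]$, and the classes $[u_k]$ are linearly independent modulo the image of $\mu_G$.
\end{proof}

\subsection{Further examples}
\begin{theorem}\label{thm:quotients}
Every non-elementary hyperbolic group $H$ has a lacunary hyperbolic quotient $Q$ such that $\mu_Q$ has cokernel of infinite rank in degree zero.
\end{theorem}

\begin{proof}
Let $G$ be as in Theorem~\ref{thm:main}. By \cite[Theorem~1.1]{AMO07}, some quotient $Q$ of $H$ contains $G$ and is hyperbolic relative to $G$. Choose an ultrafilter and scaling sequence for which the asymptotic cone of $G$ is an $\mathbb R$-tree; their existence is equivalent to lacunary hyperbolicity \cite[Theorem~3.3]{OOS09}.

By \cite[Theorem~1.11]{DS05}, the corresponding cone of $Q$ is tree-graded with respect to the ultralimits of cosets of $G$. Peripheral subgroups are undistorted, so these pieces are bi-Lipschitz to an $\mathbb R$-tree. An embedded circle in a tree-graded space lies in a piece. The cone of $Q$ thus contains no embedded circle, so it is an $\mathbb R$-tree, and $Q$ is lacunary hyperbolic. The inclusion $\Cr G\subseteq\Cr Q$ preserves the trace, and L\"uck's theorem applies to the projections $q_k$ as before.
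\end{proof}

Taking $H$ free of rank two, or $H$ with property (T), gives the examples mentioned in the introduction.

\subsection{Restrictions on traces}
If $H$ is hyperbolic, then $\mu_H$ is an isomorphism \cite{MY02} and its domain is finitely generated. By L\"uck's theorem, the traces of classes in $K_0(\Cr H)$ have a common denominator. For a fixed marking there are only finitely many $\delta$-hyperbolic marked groups \cite[\S5.6]{AFS26}. Let $D(\delta)\ge2$ be a common denominator for all of them.

\begin{theorem}\label{thm:traces}
Let $G=\varinjlim G_m$ be any lacunary hyperbolic group, and let $p\in M_k(\Cr G)$ be a projection.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is torsion-free, then $\tau(p)\in\Z$.
\item If $R_m\ge mD(\delta_m)$ for infinitely many $m$, then $\tau(p)$ is rational or a Liouville number.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a self-adjoint $a\in M_k(\C G)$ with $\|a-p\|<1/20$, supported in a ball of radius $r\ge1$. Let $a_m$ be its lift to $G_m$. The reduced norms of the lifts of a fixed matrix over $\C G$ converge to its own norm \cite[\S5.2]{AFS26}. Hence $\|a_m^2-a_m\|<3/16$ for large $m$. The elements $b=(4a+1)/6$ and $b_m=(4a_m+1)/6$ then have spectrum in $[0,1/3]\cup[2/3,1]$. The spectral projection of $b$ for the upper interval is equivalent to $p$. Let $p^{(m)}$ be that of $b_m$.

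By Hoeffding's inequality, $f_n(x)=\sum_{j>n/2}\binom njx^j(1-x)^{n-j}$ is within $e^{-n/18}$ of $0$ on the lower interval, and of $1$ on the upper interval. For $n=\lfloor R_m/r\rfloor$, the matrices $f_n(b)$ and $f_n(b_m)$ have the same coefficient at the identity. Therefore
\begin{equation}\label{eq:approximation}
 |\tau(p)-\tau(p^{(m)})|\le2k\,e^{-\lfloor R_m/r\rfloor/18}.
\end{equation}
Since $\tau(p^{(m)})\in D(\delta_m)^{-1}\Z$, this proves (ii).

Finite subgroups of $G_m$ are conjugate into a ball of radius $O(\delta_m)$ \cite[III.$\Gamma$.3.2]{BH99}, so they embed in $G$ for large $m$. If $G$ is torsion-free, so are these $G_m$. Then $\tau(p^{(m)})\in\Z$ by L\"uck's theorem, and (i) follows from \eqref{eq:approximation}.
\end{proof}

\appendix
\section{Expansion of the twisted covers}\label{app:expansion}
We use the notation of Construction~\ref{constr:cover}. Since $\Theta$ is $(d+2)$-regular with girth at least $500\ell$, a ball of radius $24\ell$ contains at most a quarter of its vertices. For the same reason all the sets $\Omega_v$ have the same size $k\ge2$, and $|\Omega|\ge4k$.

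\begin{lemma}\label{lem:generation}
If $v$ and $v'$ are at distance greater than $24\ell$, then $\Alt(\Omega)=H_vH_{v'}H_v$.
\end{lemma}

\begin{proof}
The sets $\Omega_v$ and $\Omega_{v'}$ are disjoint, and $H_v$ and $H_{v'}$ are $k$-transitive on their respective complements. Let $g\in\Alt(\Omega)$. Choose $h\in H_v$ such that $hg(\Omega_v)$ misses $\Omega_{v'}$. Then choose $h'\in H_{v'}$ such that $h'hg$ fixes $\Omega_v$ pointwise. This last element lies in $H_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $\bar\eta\in\ell^2\Lambda$ be the mean value of $\eta$, and put $\eta'=\eta-\bar\eta$. The hypothesis says that $\bar\eta$ is orthogonal to the $\Alt(\Omega)$-invariant vectors.

We first estimate $\eta'$. On functions of mean zero, the Laplacian of $\Theta$ is at least $d+2-2\sqrt{d+1}$. The vertical and twisted edges form a regular subgraph of degree at most $d/4+2$, whose Laplacian has norm at most $d/2+4$. All other edges have $t_e=1$. Since $d\ge100$, it follows that
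\begin{equation}\label{eq:oscillation}
 \cE(\eta)\ge\bigl(d/2-2-2\sqrt{d+1}\bigr)\|\eta'\|^2\ge\frac d4\|\eta'\|^2.
\end{equation}

We next estimate $\bar\eta$. For a twisted edge $e=(u,v)$,
\[
 \|\bar\eta-\rho(t_e)\bar\eta\|^2\le3\|\eta(u)-\rho(t_e)\eta(v)\|^2+3\|\eta'(u)\|^2+3\|\eta'(v)\|^2.
\]
Each vertex lies on at most $d/4$ twisted edges. By \eqref{eq:oscillation}, the sum of the right sides over the positively oriented twisted edges is at most $6\cE(\eta)$. Let $\gamma_v$ be the distance from $\bar\eta$ to the $H_v$-invariant vectors. By the choice of the elements $t_e$,
\begin{equation}\label{eq:kazhdan}
 \frac{d\,\eps_0^2}{16L}\sum_v\gamma_v^2\le6\cE(\eta).
\end{equation}

Suppose that $v$ and $v'$ are at distance greater than $24\ell$. By Lemma~\ref{lem:generation}, every element of $\Alt(\Omega)$ moves $\bar\eta$ by at most $4\gamma_v+2\gamma_{v'}$. The average of $\bar\eta$ over $\Alt(\Omega)$ is zero, so $\|\bar\eta\|\le4\gamma_v+2\gamma_{v'}$. The vertices with $\gamma_v<\|\bar\eta\|/6$ therefore lie in one ball of radius $24\ell$, and $\sum_v\gamma_v^2\ge|\Theta|\,\|\bar\eta\|^2/72$. Combining this with \eqref{eq:oscillation} and \eqref{eq:kazhdan} gives
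\[
 \|\eta\|^2=\|\eta'\|^2+|\Theta|\,\|\bar\eta\|^2\le\Bigl(4+\frac{6912L}{\eps_0^2}\Bigr)\frac{\cE(\eta)}d=\frac{\cE(\eta)}{3\kappa d}.\qedhere
\]
\end{proof}

\end{document}
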